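# The minimax regret of heavy-tailed linear bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $d$-dimensional linear bandits whose noise has only a bounded $(1+\epsilon)$-th moment, and write the minimax regret as $d^{\alpha}T^{1/(1+\epsilon)}$ up to lower-order factors. Tajdini, Scarlett and Jamieson proved $\frac{2\epsilon}{1+\epsilon}\le\alpha\le\frac{1+3\epsilon}{2(1+\epsilon)}$ and conjectured that the lower bound is tight. We prove
$$\alpha=\frac{\max\{4\epsilon,\;1+2\epsilon\}}{2(1+\epsilon)}.$$
The conjectured exponent is therefore correct exactly when $\epsilon\ge 1/2$. We also determine the dependence on the number of arms, and the rate under martingale noise, which is strictly larger for every $\epsilon<1$.

## 1. Problem and results

Fix $\epsilon\in(0,1]$. Put $p=1+\epsilon$ and $q=(1+\epsilon)/\epsilon\ge2$, so that $1/p+1/q=1$.

The learner knows $\epsilon$, the horizon $T$, and a compact set of arms $A\subset\mathbb R^d$. The unknown mean reward $f(a)=\langle a,\theta\rangle$ satisfies $|f|\le1$ on $A$. Pulling $a$ returns an independent sample $Y$ from a fixed unknown law, which may depend on $a$, with
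$$\mathbb EY=f(a),\qquad \mathbb E|Y-f(a)|^p\le1. \tag{1}$$
The regret is $\mathbb E\sum_{t\le T}(\max_Af-f(a_t))$. Let $R^*(d,n,T)$ be the minimax regret for the worst set of at most $n$ arms, where $n=\infty$ is allowed.

We speak of *martingale noise* if (1) holds only conditionally on the past and the current arm.

### Previous results

Shao et al. [SYKL] proved the upper bound $\tilde O(dT^{1/p})$. Xue et al. [XWWZ] treated finite arm sets and left the dependence on $d$ open. The best bounds I know are due to Tajdini, Scarlett and Jamieson [TSJ], who conjectured that $d^{2/q}T^{1/p}$ is the minimax rate. Later work handles adversarial losses [ZIL] and corruptions [TF], but does not narrow the gap.

The table shows the factor multiplying $T^{1/p}$. It omits logarithms and arbitrarily small powers of $d$.

| Setting | Lower bound [TSJ] | Upper bound [TSJ] | Rate proved here |
|---|---|---|---|
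| $n=\infty$, $\epsilon\ge1/2$ | $d^{2/q}$ | $d^{1/2+1/q}$ | $d^{2/q}$ |
| $n=\infty$, $\epsilon<1/2$ | $d^{2/q}$ | $d^{1/2+1/q}$ | $d^{1/2+1/(2q)}$ |
| $d^C\le n\le e^{\sqrt d}$ | $(d\log n)^{1/q}$ | $\sqrt d(\log n)^{1/q}$ | $\sqrt d(\log n)^{1/q}$ |

### New results

Put $H=\min\{d,\log n\}$ and $\gamma_h=\max\{d^{-1/2},h/d\}$, and define
$$\mathcal N=\max_{0<h\le H}hd\,\gamma_h^{2-q}=\begin{cases}Hd^{q/2},&H\le\sqrt d,\\ \max\{d^{(q+1)/2},\,H^{3-q}d^{q-1}\},&H\ge\sqrt d.\end{cases}$$
For $n=\infty$ this is $\max\{d^{(q+1)/2},d^2\}$.

**Theorem 1.**

(a) There are $c,C>0$, depending only on $\epsilon$, such that for $d\ge C$, $n\ge d^C$ and $T\ge d^{1+q/2}$,
$$R^*(d,n,T)\ge c(\log d)^{-1/2}\,\mathcal N^{1/q}T^{1/p}.$$

(b) For every $\eta>0$ there is $C'=C'(\epsilon,\eta)$ such that for all $d,n,T\ge3$,
$$R^*(d,n,T)\le C'd^{\eta}(\log dT)^{C'}\,\mathcal N^{1/q}T^{1/p}.$$

**Theorem 2.** Under martingale noise, in the range of Theorem 1(a), the minimax regret is $\sqrt d\,H^{1/q}T^{1/p}$ up to a power of $\log dT$.

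The hard instances also satisfy $|a|\le1$ and $|\theta|\le1$. The algorithm for Theorem 1(b) is not claimed to be computationally efficient.

### Method

The starting point is Feng and Wu's analysis of Huber regression [FW]; see also [BCL, SZF]. Clipping at scale $\tau$ turns a heavy-tailed problem into a bounded one with bias $\tau^{-\epsilon}$ and second moment $\tau^{1-\epsilon}$. The scale is then tuned to the sample size.

In a linear bandit, a fixed design can amplify the bias by $\sqrt d$ [DKWY, LSW]. Tuning $\tau$ against this amplified bias gives the upper bound of [TSJ].

However, the clipping bias is a *fixed bounded function* of the arm. We change the design by gradient ascent on the mean of this function. Since the function is bounded, the gradient must be small on average. That gradient is exactly the correlation between the bias and the features, which is what causes the amplification. We measure it by comparing two clipping scales, and repeat along a sequence of scales.

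**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|u\|_W^2=u^\top Wu$. The orthogonal projection onto $U$ is $P_U$. The mean of $g$ under $\Pi$ is $\Pi g$. A set has *$W$-diameter at most 1* if $\|a-a'\|_{W^{-1}}\le1$ for all its elements $a,a'$.

## 2. Lower bounds

**Proposition 3.** There are constants $c,c_0,C_0,C_1$, depending only on $\epsilon$, with the following property. Let $d\ge2$, $C_0\log d\le h\le c_0d$ and $T\ge d^{1+q/2}$. On some set of at most $e^h$ arms, every learner has worst-case regret at least
$$c\,(hd\gamma^{2-q})^{1/q}T^{1/p},\qquad \gamma=C_1\max\Big\{\frac hd,\sqrt{\frac{\log d}{d}}\Big\}.$$
Under martingale noise, the same holds with $\gamma=C_1\sqrt{(\log d)/d}$.

Theorem 1(a) follows by taking $h$ to be a maximizer in $\mathcal N$, which is $H$ or $\sqrt d$, capped at $c_0d$. The lower bound in Theorem 2 follows with $h=\min\{H,c_0d\}$.

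*Proof.* Choose $C_1$ large, then $C_0$ large and $c_0$ small, so that $\gamma\le1/4$. Put
$$n=\lfloor e^h\rfloor,\qquad J=\lfloor hd\gamma^2/40\rfloor,\qquad D=\lceil d^{2+q}\rceil.$$
Then $1\le J\le d^2$ and $J\gamma^{-q}\le d^{1+q/2}$.

**Step 1: the arms.** We use nearly orthogonal arms, as in [DKWY, LSW]. Draw $z_1,\dots,z_n$ independently from $\mu=N(0,I/d)$. Let $\mu_n$ be their empirical law, and take the arms $z_j/|z_j|$. For a sequence of $i\le J$ arms, define
$$\Gamma=I-\Big(I+\frac1{d\gamma^2}\sum_{k\le i}a^{(k)}a^{(k)\top}\Big)^{-1}.$$
Then $0\preceq\Gamma\preceq I$ and $\operatorname{tr}\Gamma\le h/40$. With positive probability, all of the following hold.

- **(A1)** $3/4\le|z_j|\le3/2$ for every $j$.
- **(A2)** For every such sequence, at most $2J$ arms satisfy $a^\top\Gamma a>56h/d$.
- **(A3)** $|\mu_n(E)-\mu(E)|\le e^{-h/4}/10$ whenever $E$ is the intersection of at most $D$ slabs and one superlevel set of a quadratic polynomial.

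Property (A1) is Gaussian concentration. Property (A3) is the Vapnik–Chervonenkis inequality, since the class has VC dimension $d^{O(1)}$ and $h\ge C_0\log d$.

For (A2), fix a sequence of indices and condition on the corresponding vectors. Every other index $j$ satisfies $\mathbb E\exp(d\,z_j^\top\Gamma z_j/4)\le e^{\operatorname{tr}\Gamma/2}$. So the events $z_j^\top\Gamma z_j>14h/d$ are independent and have probability at most $e^{-3h}$. The probability that $J$ of them occur, for some sequence, is at most $2n^{2J}e^{-3hJ}\le2e^{-hJ}$. Together with (A1), this gives (A2).

Fix vectors satisfying (A1)–(A3).

**Step 2: the rewards.** Define $\pi,\pi',\Delta$ by
$$\pi'=(8\Delta)^q=\frac{J\gamma^{-q}}{20T},\qquad \pi=\gamma^q\pi'.$$
Let $\theta=\Delta z$ with $z\sim\mu_n$. For an arm $a$, put $u=\langle a,z\rangle$ and $\bar u=u\mathbf 1\{|u|\le\gamma\}$. Call $a$ *light* if $|u|\le\gamma$. With $g\sim N(0,1)$, the reward is
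$$Y=\begin{cases}\Delta(\bar u+\gamma g)/\pi&\text{with probability }\pi\quad(\text{type 1}),\\ \Delta(u-\bar u)/\pi'&\text{with probability }\pi'\quad(\text{type 2}),\\ 0&\text{otherwise.}\end{cases}$$
Its mean is $\Delta u$, and
$$\mathbb E|Y|^p\le\pi^{1-p}(2\gamma\Delta)^p+\pi'^{\,1-p}(2\Delta)^p=2\cdot4^{-p}.$$
Hence (1) holds.

**Step 3: an ideal experiment.** The types can be drawn in advance. *Mark* all rounds of type 1 or 2, and one independent uniformly random round $t^*$. By Markov's inequality, with probability at least $0.9$ there are at most $J$ rounds of type 1 and at most $D$ marked rounds. Condition on such types, on $t^*$, and on the learner's random seed.

In the ideal experiment, the $i$-th round of type 1 returns $\Delta y_i/\pi$, where $y_i=\langle a^{(i)},z\rangle+\gamma g_i$ and $a^{(i)}$ is the arm played. All other rounds return $0$. Every arm played is then a function of the earlier $y_i$.

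Let $\varrho_z(y)$ be the density of $y$ given $z$. Let $\mathcal L(y)$ be the set of $z$ for which all arms played in marked rounds are light. The real and ideal experiments agree until a marked arm is not light. So the real probability that all marked arms are light is
$$\iint\varrho_z(y)\mathbf 1_{\mathcal L(y)}(z)\,dy\,\mu_n(dz). \tag{2}$$

**Step 4: a Gaussian prior.** Run the ideal experiment with $z\sim\mu$. After $i$ observations, the posterior is $N(\bar z_i,(I-\Gamma_i)/d)$, where $\Gamma_i$ is the matrix of Step 1. For each arm $a$, the process $\langle a,\bar z_i\rangle$ is a martingale with conditionally Gaussian increments. Its predictable variance is $a^\top\Gamma_ia/d$.

Split this martingale just before the first $i$ with $a^\top\Gamma_ia>56h/d$. This index is predictable.

- The first part has variance at most $56h/d^2$.
- The second part has variance at most $1/d$. By (A2), it starts for at most $2J$ arms.

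In each marked round, the residual $\langle a,z-\bar z_i\rangle$ of the arm played is conditionally centered Gaussian with variance at most $1/d$.

Apply the Gaussian maximal inequality at level $\gamma/3$ to these three terms, conditioning the second part on its starting. This gives
$$\Pr(z\notin\mathcal L(y))\le2ne^{-\gamma^2d^2/(1008h)}+(4J+2D)e^{-\gamma^2d/18}\le0.1.$$

Let $\bar\varrho=\int\varrho_z\,\mu(dz)$ and $r=\varrho_z(y)/\bar\varrho(y)$. The mutual information satisfies $\mathbb E\log r\le J/(2d\gamma^2)\le h/80$. Also $\mathbb E(\log r)_-\le1$. Hence $\Pr(r>e^{h/4})\le0.1$, and
$$\iint\min\{r,e^{h/4}\}\,\mathbf 1_{\mathcal L(y)}(z)\,\mu(dz)\,\bar\varrho(y)\,dy\ge0.8.$$

**Step 5: back to $\mu_n$.** For fixed $y$, the function $\log r$ is quadratic in $z$. So the superlevel sets of the last integrand belong to the class in (A3). Replacing $\mu$ by $\mu_n$ therefore loses at most $0.1$, and (2) is at least $0.7$.

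The best arm has mean at least $3\Delta/4$. A light arm has mean at most $\Delta/4$. Looking at round $t^*$ shows that the regret is at least a constant times
$$T\Delta\asymp(hd\gamma^{2-q})^{1/q}T^{1/p}.$$

**Step 6: martingale noise.** Now the environment maintains $\bar z$ by the Gaussian posterior formula, using the values $y_i=\langle a^{(i)},z\rangle+\gamma g_i$. It takes $u=\langle a,z-\bar z\rangle$ in Step 2 and adds $\Delta\langle a,\bar z\rangle$ to the reward. If $|\bar z|$ ever exceeds $1/4$, it switches to noiseless rewards. Then (1) holds conditionally.

Add the same term to the ideal rewards, which remain functions of $y$. Declare $\mathcal L(y)$ empty if some $|\bar z_i|>1/4$. Under the Gaussian prior, Doob's inequality bounds the probability of this by $16\,\mathbb E\operatorname{tr}\Gamma/d\le h/d$.

Lightness now involves only the residuals, so Step 4 holds with the smaller $\gamma$. A light arm has mean at most $\Delta/2$, and Step 5 applies. ∎

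## 3. Upper bounds: reduction to estimation

Fix an integer $K\ge1$. Let $A$ be finite, $\delta\in(0,1)$, $L\ge\log(8d/\delta)$ and $\log|A|\le HL$. From now on, $X\lesssim Y$ and $X=\tilde O(Y)$ mean $|X|\le L^CY$, where $C$ depends only on $\epsilon$ and $K$. We work in the span of $A$, and use only that its dimension is at most $d$.

**Proposition 4.** With $\lesssim d^{1/K}\mathcal N\delta^{-q}$ pulls, one can compute $\hat f$ such that $\max_A|\hat f-f|\lesssim\delta$ with probability at least $2/3$.

*Proof of Theorem 1(b) from Proposition 4.* If $\log n>d$, replace $A$ by a $1/T$-net in the norm with unit ball $\operatorname{conv}(\pm A)$. The net has at most $(3T)^d$ points, and the replacement adds at most $1$ to the regret. Take $L$ to be a large multiple of $\log dT$.

Use phased elimination. In phase $i$, estimate all surviving arms to accuracy $\Delta_i=2^{-i}$ with failure probability $T^{-2}$. To do so, take pointwise medians of $O(\log T)$ runs of Proposition 4. Discard the arms whose estimate is more than $2\Delta_i$ below the largest. Once $\Delta_i<1/T$, play any survivor.

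Phase $i$ lasts at most $\Lambda\Delta_i^{-q}$ rounds, where $\Lambda\lesssim d^{1/K}\mathcal N$. If all estimates are accurate, the arms played in this phase have gap at most $8\Delta_i$. The regret is therefore at most
$$O(1)+\sum_i8\Delta_i\min\{T,\Lambda\Delta_i^{-q}\}=O(\Lambda^{1/q}T^{1/p}).$$
Take $K\ge1/\eta$. ∎

By the Kiefer–Wolfowitz theorem [KW], there is a law $\xi$ on $A$ such that $\Sigma_\star=\xi(aa^\top)$ satisfies $\|a\|^2_{\Sigma_\star^{-1}}\le d$ on $A$. Put $W_\star=4d\Sigma_\star$. Then $A$ has $W_\star$-diameter at most 1, and $\|\theta\|_{W_\star}^2\le4d$. Note also that $\mathbb E|Y|^p\le4$.

*Proof of the upper bound in Theorem 2.* Draw $N$ arms $a_t\sim\xi$. For each $a$, the variable $a^\top\Sigma_\star^{-1}a_tY_t$ has conditional mean $f(a)$ and conditional $p$-th moment at most $4d^{p/2}$.

Clip it at $\sqrt d\,\tau$, where $\tau^p=N/\ell$ and $\ell=\log(2|A|T^2)$. The conditional bias is at most $4\sqrt d\,\tau^{1-p}$, and the conditional variance is at most $4d\tau^{2-p}$. By Freedman's inequality, all the averages have error $O(\sqrt d(\ell/N)^{1/q})$ with probability $1-T^{-2}$. Phased elimination with $\Lambda\lesssim Hd^{q/2}$ completes the proof. ∎

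### Huber scores

For $b\in[\delta/\sqrt d,1]$, a *$b$-score* at $a$ is obtained from one pull as follows. Clip the reward to $[-\tau,\tau]$, where $\tau=b^{1-q}$. Then round it randomly, without bias, to a neighboring point of $\{\pm1,\pm2,\pm4,\dots\}$.

The result $S$ takes $O(L)$ values. Since $\tau^{1-p}=b$ and $\tau^{2-p}=b^{2-q}$,
$$\mathbb ES=f(a)+e_b(a),\qquad|e_b|\le4b,\qquad\mathbb ES^2\le17b^{2-q},\qquad|S|\le2b^{1-q}. \tag{3}$$
These are the pointwise forms of the comparison and variance bounds of [FW]. The function $e_b$ is unknown, but it does not change over time.

We use the standard median-of-means bound. If each of $k$ coordinates has variance at most $\sigma^2$, then $O((1+\sigma^2\delta^{-2})\log(k/\eta))$ independent samples estimate all $k$ means within $\delta$, with probability $1-\eta$.

**Direct estimator.** Draw $a'\sim\xi$ and a $(\delta/\sqrt d)$-score $S$ at $a'$. Then $a^\top\Sigma_\star^{-1}a'S$ estimates $f(a)$ with bias at most $4\delta$ and second moment at most $17d^{q/2}\delta^{2-q}$. Therefore
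$$\text{any } e^{\tilde O(h)}\text{ values of } f \text{ can be estimated within }5\delta\text{ using}\lesssim hd^{q/2}\delta^{-q}\text{ pulls}. \tag{4}$$
This proves Proposition 4 when $H\le\sqrt d$. The rest of the paper treats $H>\sqrt d$.

## 4. Moving a design with one pull

An *ensemble* is a law $\Pi$ on finitely many pairs $x=(\omega,a)$, where $\omega$ is a label and $a\in A$. The conditional laws of $a$ given $\omega$ are its *particles*. Let $\operatorname{Ent}\Pi$ be the conditional entropy of $a$ given $\omega$, and let $\|g\|_\Pi^2=\Pi g^2$.

A *probe* is a triple $(\Pi,V,\rho)$ with $V\succ0$ and $\rho>0$. For a probe, set
$$v=V^{-1/2}a,\qquad\tilde v=v-\Pi(v\mid\omega),\qquad\Sigma=d\,\Pi(\tilde v\tilde v^\top),$$
$$G(\Pi)=\Sigma(I+\Sigma)^{-1},\qquad\phi_\Pi=\sqrt d\,(I+\Sigma)^{-1}\tilde v.$$
Then $0\preceq G\preceq I$, $\Pi(\phi\phi^\top)\preceq I$ and $\Pi(\phi v^\top)=G/\sqrt d$.

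Consider the following version of Eldan's stochastic localization [E], driven by a Brownian motion $B$:
$$d\Pi^t(x)=\rho\,\Pi^t(x)\langle\phi_{\Pi^t}(x),dB_t\rangle,\qquad\Pi^0=\Pi,\quad0\le t\le1.$$
The label masses stay fixed, because $\phi$ is centered in each particle. On the laws with these masses, the coefficients are smooth and bounded. So there is a unique strong solution, and each $\Pi^t(x)$ is a positive martingale. This process uses no pulls.

Define
$$c(g)=\int_0^1\mathbb E\,\Pi^t(g\phi_{\Pi^t})\,dt,\qquad\bar G=\int_0^1\mathbb E\,G(\Pi^t)\,dt.$$
The vector $c(g)$ measures the correlation of $g$ with the features. We have
$$|c(g)|\le\|g\|_\Pi,\qquad c(\langle\cdot,\vartheta\rangle)=\frac{\bar GV^{1/2}\vartheta}{\sqrt d},\qquad\mathbb E\operatorname{Ent}\Pi^t\ge\operatorname{Ent}\Pi-\frac{\rho^2d}2. \tag{5}$$
The first follows from $\Pi^t(\phi\phi^\top)\preceq I$ and $\mathbb E\Pi^t=\Pi$. The second follows from $\Pi^t(\phi v^\top)=G(\Pi^t)/\sqrt d$. The third is Itô's formula.

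**Lemma 5.** Let $(\Pi,V,\rho)$ and $(\Pi',V',\rho')$ be probes, with maps $c$ and $c'$. Let $M$ be a matrix with $\|M\|\le b^{q-1}/4$. With one pull, the learner can produce an ensemble $\Pi_+$ with the same support and label masses as $\Pi$, such that for every $g$,
$$\Big|\mathbb E\Pi_+g-\Pi g-\tfrac12\rho\rho'\,c(g)^\top Mc'(f+e_b)\Big|\le34\rho\rho'\|M\|^2b^{2-q}\|g\|_\Pi,$$
$$\mathbb E\,\mathrm{KL}(\Pi_+\|\Pi)\lesssim d\rho^2\rho'^2\|M\|^2b^{2-q}.$$

*Proof.* **A kernel.** For now, let $M$ be any matrix of norm at most 1. Take standard Brownian motions $B,B'$ on the time interval $[-1,2]$ with $\mathbb E[dB\,dB'^\top]=M\,dt$.

Fix $u\in[-1,1]$. Localize the first probe with $B$ during $[0,1]$, and the second with $B'$ during $[u,u+1]$. Each process is constant outside its window. Write $\sigma_t=\rho\phi_{\Pi^t}$ inside the first window and $\sigma_t=0$ outside it. Put $\ell(x)=\Pi^{\rm end}(x)/\Pi(x)$. Define $\sigma'_t$ and $\ell'$ in the same way, and let
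$$\kappa_{M,u}(x,x')=\mathbb E[\ell(x)\ell'(x')].$$
Let $\kappa_M$ be the average of $\kappa_{M,u}$ over uniform $u$. For every $x'$, the measure $\Pi\kappa_M(\cdot,x')$ has the same support and label masses as $\Pi$.

**Its information.** We claim that
$$\sum_{x'}\Pi'(x')\,\mathrm{KL}\big(\Pi\kappa_M(\cdot,x')\,\|\,\Pi\big)\le d\rho^2\rho'^2\|M\|^2. \tag{6}$$
By convexity, it suffices to treat a fixed $u$.

The product rule for stochastic exponentials gives $\ell(x)\ell'(x')=\mathcal Ee^{\Theta}$. Here $\mathcal E>0$ has mean one, and $\Theta=\int\sigma_s(x)^\top M\sigma'_s(x')\,ds$. Jensen's inequality under the density $\mathcal E$ gives $\kappa\log\kappa\le\mathbb E[\ell\ell'\Theta]$. So the left side of (6) is at most
$$\int_0^1\mathbb E\big[(\Pi^{\rm end}\sigma_s)^\top M(\Pi'^{\,\rm end}\sigma_s')\big]\,ds.$$

For $t\ge s$, the process $\Pi^t\sigma_s$ is a martingale starting at zero. Its diffusion matrix is $D_t=\Pi^t(\sigma_s\sigma_t^\top)$, and
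$$\mathbb E\|D_t\|_F^2\le\rho^2\,\mathbb E\,\Pi^t|\sigma_s|^2\le\rho^4d.$$
The same holds for the primed process. The integrand therefore equals
$$\int_s^1\mathbb E\operatorname{tr}(D_t^\top MD_t'M^\top)\,dt\le d\rho^2\rho'^2\|M\|^2.$$
This proves (6).

**Its expansion.** Put $F=\Pi^{\rm end}g$ and $F'=\Pi'^{\,\rm end}g'$. Itô's isometry gives $\operatorname{Var}F\le\rho^2\|g\|_\Pi^2$, and likewise for $F'$.

Mehler's formula [J] states that $\operatorname{Cov}(F,F')=\sum_{r\ge1}\langle F_r,M^{\otimes r}F_r'\rangle$. Here $F_r$ and $F'_r$ are the Wiener chaos kernels, normalized so that $\operatorname{Var}F=\sum_r\|F_r\|^2$. Thus, for scalars $s$ with $|s|\,\|M\|\le1/2$,
$$\sum_{x,x'}\Pi(x)\Pi'(x')g(x)g'(x')\big(\kappa_{sM}(x,x')-1\big)=\sum_{r\ge1}s^r\mathcal B_r(g,g'),$$
where the bilinear forms $\mathcal B_r$ satisfy
$$|\mathcal B_r(g,g')|\le\rho\rho'\|M\|^r\|g\|_\Pi\|g'\|_{\Pi'}.$$

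The first kernel of $F$ is $t\mapsto\mathbb E\Pi^t(g\sigma_t)$, whose integral is $\rho c(g)$. Averaging over $u$ pairs every time in one window with every time in the other, with density $1/2$. Hence
$$\mathcal B_1(g,g')=\tfrac12\rho\rho'c(g)^\top Mc'(g').$$

**The update.** Draw $x'\sim\Pi'$, obtain a $b$-score $S$ at its arm, and set $\Pi_+=\Pi\kappa_{SM}(\cdot,x')$. By (3), $|S|\,\|M\|\le1/2$. With $g'_r(x')=\mathbb E[S^r\mid x']$, bilinearity gives
$$\mathbb E\Pi_+g-\Pi g=\sum_{r\ge1}\mathcal B_r(g,g'_r).$$
Here $g_1'=f+e_b$, and $|g_r'|\le17b^{2-q}(2b^{1-q})^{r-2}$ for $r\ge2$. Summing the geometric series proves the first claim.

For the second claim, use $\Pr(S=s\mid x')\le17b^{2-q}/s^2$. Apply (6) to $sM$, and sum over the $O(L)$ values of $s$. ∎

## 5. Gradient ascent on the bias

For a *level* $h\in[\sqrt d,d]$, put
$$b=\delta h/d,\qquad\rho^2=h/d.$$
An *instrument of level $h$* consists of a partition of $A$, a matrix $W\succ0$, a finite list of probes $(\Pi_i,V_i,\rho)$, and matrices $J_i$, with the following properties.

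- **(I1)** There are $e^{\tilde O(h)}$ cells, each of $W$-diameter at most 1. Also $W\preceq\tilde O(1)W_\star$.
- **(I2)** $\|W^{1/2}J_i\|\lesssim1$ for every $i$.
- **(I3)** The vector $\vartheta=\sqrt d\,\operatorname{avg}_iJ_ic_i(f+e_b)$ satisfies $\|\vartheta-\theta\|_W\lesssim\delta$.

Thus, within a cell, $b$-scores estimate reward differences with bias $\lesssim\delta$, even when $b\gg\delta/\sqrt d$. The hidden exponents will grow from one level to the next, but we use only $K$ levels.

Let $\Pi_0$ be an ensemble whose particles are uniform distributions. An ensemble $\Pi$ is a *descendant* of $\Pi_0$ if its labels can be assigned *roots* among the labels of $\Pi_0$ so that:

- each particle is supported inside the support of its root;
- the total mass of each root is unchanged.

Put $\operatorname{Def}\Pi=\operatorname{Ent}\Pi_0-\operatorname{Ent}\Pi\ge0$.

**Lemma 6 (one ascent).** Suppose an instrument of level $h'\le h$ is given, with its data denoted by primes. Let $0\prec V\preceq2W'$, and let $\Pi_0$ have uniform particles. There is a number
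$$N\lesssim N_*:=(h/h')^{1/2}\,hd\,b'^{\,2-q}\delta^{-2},$$
independent of $V$ and $\Pi_0$, with the following property. Using $N$ pulls, one can produce descendants $\Pi_0,\dots,\Pi_{N-1}$ whose probes $(\Pi_i,V,\rho)$ satisfy
$$\mathbb E\operatorname{avg}_i|c_i(e_b)|^2\lesssim\delta^2/d,\qquad\mathbb E\operatorname{avg}_i\operatorname{Def}\Pi_i\lesssim h.$$

*Proof.* For a large constant $C$, put
$$\lambda=L^{-C}\,\frac\delta h\,\frac{\rho'}\rho\,b'^{\,q-2},\qquad\alpha=\frac{\lambda\rho^2}4,\qquad N=\Big\lceil\frac h{\delta\alpha}\Big\rceil.$$
At each step, apply Lemma 5 to the current probe in one of two ways, chosen by a fair coin.

1. The second probe is the current probe itself. Use a $b$-score and $M=\lambda I$.
2. The second probe is a uniformly chosen probe $j$ of the old instrument. Use a $b'$-score and $M=-\lambda(\rho/\rho')\bar GV^{1/2}J'_j$.

By (I2), in both cases $\|M\|\le(\delta/h)b'^{\,q-2}/4$. Since $hh'\ge d$, we have $\delta/h\le b'\le b$. So Lemma 5 applies.

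By (5) and (I3), the contributions of $f$ in the two cases cancel, up to
$$\zeta=d^{-1/2}\bar GV^{1/2}(\theta-\vartheta'),\qquad|\zeta|\lesssim\delta/\sqrt d.$$
Conditionally on the past, Lemma 5 therefore gives
$$\mathbb E\Pi_+g-\Pi g=\alpha\langle c(g),c(e_b)+\zeta\rangle+\tilde O\Big(\frac{\alpha\delta}h\|g\|_\Pi\Big),\qquad\mathbb E\,\mathrm{KL}(\Pi_+\|\Pi)\lesssim\alpha\delta. \tag{7}$$

**Flattening.** Let $A_\omega$ be the support of particle $\omega$, and put $g_\Pi(x)=\log(|A_\omega|\,\Pi(a\mid\omega))$. The quantity $\Pi g_\Pi\ge0$ measures how far the particles are from uniform. Whenever it is at least 1 after a step, we *flatten* the ensemble.

To flatten, take each particle with masses $\pi_1\ge\dots\ge\pi_k$. Split it into the uniform laws on its first $j$ points, with new labels and weights $j(\pi_j-\pi_{j+1})$, where $\pi_{k+1}=0$. This leaves the law of the arm unchanged and resets $\Pi g_\Pi$ to zero.

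Comparison with the law proportional to $1/i$ shows that the entropy of $\pi$ is at most $\sum_i\pi_i\log i+\log(1+\log k)$. A point of rank $i$ belongs only to pieces with $j\ge i$. So one flattening lowers $\operatorname{Ent}$ by at most $\log(1+\log|A|)\lesssim1$.

**The bias.** Take $g=e_b$ in (7) and sum over the steps. Flattening does not change $\Pi e_b$, and the total change of $\Pi e_b$ is at most $8b$. Since $\delta b/h=\delta^2/d$,
$$8b\ge\alpha N\Big(\tfrac12\mathbb E\operatorname{avg}_i|c_i(e_b)|^2-\tilde O(\delta^2/d)\Big).$$
As $\alpha N\asymp h/\delta$, the first claim follows.

**The entropy.** Before each step, $\Pi g_\Pi<1$ and $g_\Pi\le\log|A|$. Since $r|\log r|\le1$ and $r\log^2r\le1$ on $(0,1]$, it follows that
$$\|g_\Pi\|_\Pi^2\le2\log|A|+1\lesssim d.$$
The entropy lost in one step, before any flattening, is
$$\mathrm{KL}(\Pi_+\|\Pi)+\Pi_+g_\Pi-\Pi g_\Pi.$$
By (7) and $h\ge\sqrt d$, its conditional mean is at most $\tilde O(\alpha)(\sqrt d\,|c(e_b)|+\delta)$.

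Let $Z_i$ be the sum of these losses over the first $i$ steps. The first claim gives $\mathbb EZ_i\lesssim\alpha N\delta\lesssim h$.

The losses since the last flattening sum to the current value of $\Pi g_\Pi$. Hence $Z_i$ is at least the number of flattenings so far. It follows that $\operatorname{Def}\Pi_i\lesssim Z_i$, which proves the second claim. ∎

## 6. Choosing the designs

We must choose starting ensembles that remain informative after losing entropy $\tilde O(h)$. Put
$$l=\lfloor\log_2d\rfloor+1,\qquad\beta=1/(6l^2),$$
and let $h^*\ge8h$.

Fix $V\succ0$, a partition whose cells have $V$-diameter at most 1, and a matrix $0\prec Q\preceq I$. Write $w(a)=Q^{1/2}V^{-1/2}a$.

Let $X$ be a nonempty subset of a cell and $U$ a nonzero subspace. Call $(X,U)$ *spread* if, for every affine subspace $F$ with $\dim F\le\frac12\dim U$,
$$\#\{a\in X:\operatorname{dist}(P_Uw(a),F)\le\beta\}\le e^{-h^*}|X|.$$

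**Lemma 7.**

(a) Suppose no spread pair has its subspace inside $U_0$. Then the partition can be refined, multiplying its size by $e^{\tilde O(h^*)}$, so that $|P_{U_0}(w(a)-w(a'))|\le2l\beta$ in each cell.

(b) Let $(X_j,U_j)$ be spread pairs with mutually orthogonal subspaces of dimensions $k_j$. Put $U=\bigoplus U_j$, $k=\dim U$ and $\Phi=P_UQ^{1/2}$. Let $\Pi_0$ give mass $k_j/k$ to the uniform particle on $X_j$. Then every descendant $\Pi$ satisfies
$$\operatorname{tr}\big(\Phi G(\Pi)\Phi^\top\big)\ge\frac{\beta^2k}8\Big(1-\frac{\operatorname{Def}\Pi+1}{h^*}\Big).$$

*Proof.* (a) Start with a cell and $U=U_0$. No subset of the cell is spread with $U$. So we can repeatedly remove more than an $e^{-h^*}$ fraction of the remaining points, all with $P_Uw(a)$ within $\beta$ of one affine subspace of dimension at most $\frac12\dim U$. By projecting, we may take this affine subspace inside $U$.

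This splits the cell into at most $1+e^{h^*}\log|A|$ pieces. If a piece has direction space $U'$, then $|P_{U\ominus U'}(w(a)-w(a'))|\le2\beta$ on it. Recurse on that piece with $U'$. The dimension reaches zero within $l$ steps.

(b) Put $\Phi_j=P_{U_j}Q^{1/2}$. The identity $G=G^2+(I-G)\Sigma(I-G)$ and the bound $k\le d$ give
$$\operatorname{tr}(\Phi_jG\Phi_j^\top)\ge\|\Phi_jG\|_F^2+k_j\,\Pi\big(|\Phi_j(I-G)\tilde v|^2\ \big|\ \text{root }j\big). \tag{8}$$

Suppose the first term is below $\beta^2k_j/8$. Then fewer than $k_j/2$ singular values of $\Phi_jG$ exceed $\beta/2$. Let $F$ be the span of the corresponding left singular vectors. Since $|\tilde v|\le1$,
$$\operatorname{dist}(\Phi_j\tilde v,F)\le\beta/2+|\Phi_j(I-G)\tilde v|.$$

Within a particle $\pi$ of root $j$, the vector $\Phi_j\tilde v$ equals $P_{U_j}w(a)$ minus a constant. So the event $|\Phi_j(I-G)\tilde v|\le\beta/2$ contains at most $e^{-h^*}|X_j|$ points. By data processing, its $\pi$-probability is at most $(\mathrm{KL}(\pi\|\mathrm{Unif}\,X_j)+1)/h^*$.

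Let $\operatorname{Def}_j$ be the mean of this divergence over the particles of root $j$. Whether or not the first term of (8) is small, the right side of (8) is at least
$$\frac{\beta^2k_j}8\Big(1-\frac{\operatorname{Def}_j+1}{h^*}\Big).$$
Sum over $j$, using $\operatorname{Def}\Pi=\sum_j(k_j/k)\operatorname{Def}_j$. ∎

**Lemma 8.** An instrument of level $\sqrt d$ can be built without pulls. Given an instrument of level $h'\le h$, one can build an instrument of level $h$ with $\lesssim N_*$ pulls, with probability at least $1-1/(10K)$. The new partition refines the old one.

*Proof.* We treat both statements together. For the first, take $W'=W_\star$ and the trivial partition, and let an "ascent" return only $\Pi_0$. The conclusions of Lemma 6 then hold deterministically, because $|c(e_b)|\le4b=4\delta/\sqrt d$.

The construction has $s=\lceil\log_2(d/\delta^2)\rceil$ *stages*. Each stage starts with a matrix $V\preceq2W'$ and a partition whose cells have $V$-diameter at most 1. Initially $V=W'$.

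**One stage.** Maintain a matrix $\Psi$, a subspace $Z$ and a number $r$. Initially $\Psi=0$, $Z$ is the whole space, and $r=0$. Put $Q=(I+\Psi)^{-1}$. The invariant is that, within each cell,
$$\min_{z\in Z}\|V^{-1/2}(a-a')-z\|_Q\le r.$$

While $Z\ne0$, choose a maximal family of spread pairs with mutually orthogonal subspaces inside $Q^{1/2}Z$. Let $U$ be the sum of these subspaces, and let $k=\dim U$.

- **If $k\le\frac12\dim Z$,** apply Lemma 7(a) to $Q^{1/2}Z\ominus U$, which is allowed by maximality. Replace $Z$ by $Q^{-1/2}U$, and increase $r$ by $2l\beta$.
- **Otherwise,** run an ascent (Lemma 6) from the ensemble of Lemma 7(b). Add $\Xi=\operatorname{avg}_i\bar G_i^2$ to $\Psi$.

Both operations preserve the invariant. The first occurs at most $l$ times, so $r\le1/3$ throughout.

**The number of ascents.** Call an ascent *good* if
$$\operatorname{avg}_i\operatorname{Def}\Pi_i\le h^*/4\qquad\text{and}\qquad\operatorname{avg}_i|c_i(e_b)|^2\le L^C\delta^2/d.$$
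The localized ensembles $\Pi_i^t$ are also descendants. By (5), localization adds at most $h/2$ to the expected value of $\operatorname{Def}$. So in a good ascent, Lemma 7(b) gives
$$\operatorname{avg}_i\operatorname{tr}(\Phi\bar G_i\Phi^\top)\ge\beta^2k/16.$$
Since $\|\Phi\|_F^2\le k$, Cauchy–Schwarz gives $\operatorname{tr}(\Phi\Xi\Phi^\top)\ge\beta^4k/256$.

Because $0\preceq Q^{1/2}\Xi Q^{1/2}\preceq I$,
$$Q_{\rm new}\preceq Q^{1/2}\big(I-\tfrac12Q^{1/2}\Xi Q^{1/2}\big)Q^{1/2}.$$
Hence a good ascent lowers the log-determinant of the form $Q$, restricted to $Z$, by at least $\beta^4\dim Z/1024$.

During the first $m$ ascents, $I/(1+m)\preceq Q\preceq I$, and $Z$ takes at most $l$ nonzero values. So a stage can begin with $m$ good ascents only if
$$m\le1024\,l\beta^{-4}\log(1+m).$$
Fix an integer $m\lesssim1$ violating this inequality, and abort if a stage reaches $m$ ascents.

The number $m$ does not depend on $h^*$. We may therefore take $h^*=L^Ch$, with $C$ so large that each ascent is good with conditional probability at least $1-1/(10Kms)$. This follows from Lemma 6 and Markov's inequality. From now on, assume that all ascents are good.

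**Passing to the next stage.** At the end of a stage, let $P$ be the spectral projection of $\Psi$ for $[1,\infty)$. Put
$$\Gamma=mV^{1/2}PV^{1/2},\qquad F=(2V+\Gamma)/8.$$
We have $Z=0$, $r^2\le1/8$ and $I+\Psi\preceq2I+mP$. So the cells have $F$-diameter at most 1. They also have $W'$-diameter at most 1.

Hence they have diameter at most 1 for
$$V_{\rm new}=2(F^{-1}+W'^{-1})^{-1}.$$
This matrix satisfies $V_{\rm new}\preceq2W'$ and $V_{\rm new}\preceq V/2+\Gamma$. After $s$ stages, the cells therefore have $W$-diameter at most 1, where
$$W=2^{-s}W'+\sum_{\rm stages}\Gamma\ \preceq\ (1+2ms)W'.$$
There were at most $sl$ refinements, so (I1) holds.

**The matrices $J_i$.** Pool the probes from all $\bar m\le ms$ ascents. If there are none, use an arbitrary probe with $J=0$. For a probe $i$ from a stage with data $V,P,\Psi$, put
$$J_i=\bar m\,m\,W^{-1}V^{1/2}P\Psi^{+}\bar G_i,$$
where $\Psi^+$ is the pseudoinverse. Since $\Gamma\preceq W$ and $\|P\Psi^+\|\le1$, we have $\|W^{1/2}J_i\|\le\bar m\sqrt m$. This is (I2).

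All ascents have the same length. By (5) and the definition of $\Psi$,
$$\sqrt d\operatorname{avg}_iJ_ic_i(f)=W^{-1}\sum_{\rm stages}\Gamma\,\theta=\theta-2^{-s}W^{-1}W'\theta.$$
The last term has squared $W$-norm at most $2^{-s}\|\theta\|_{W'}^2\lesssim\delta^2$. Finally, (I2) and goodness give
$$\Big\|\sqrt d\operatorname{avg}_iJ_ic_i(e_b)\Big\|_W\lesssim\delta.$$
This proves (I3). ∎

## 7. Proof of Proposition 4

Let $H>\sqrt d$. For $0\le j\le K$, put
$$h_j=\sqrt d\,(H/\sqrt d)^{j/K},\qquad b_j=\delta h_j/d.$$
Use Lemma 8 to build instruments of levels $h_0,\dots,h_{K-1}$. All of them are valid with probability at least $0.9$.

Their partitions are nested. Append the partition into singletons as level $K$. The partition at level $j$ then has $e^{\tilde O(h_j)}$ cells, for every $j\le K$. Choose a representative in each cell, and let $a_j$ be the representative of $a$ at level $j$. Then
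$$f(a)=f(a_0)+\sum_{j=0}^{K-1}\langle a_{j+1}-a_j,\theta\rangle.$$

By (4), all the values $f(a_0)$ can be estimated within $5\delta$ using $\lesssim d^{(q+1)/2}\delta^{-q}\le\mathcal N\delta^{-q}$ pulls.

For the $j$-th term, there are $e^{\tilde O(h_{j+1})}$ possible vectors $u=a_{j+1}-a_j$. Each satisfies $\|u\|_{W^{-1}}\le1$ for the instrument of level $h_j$.

By the first inequality in (5), each probe of this instrument has a known vector-valued function $\psi_i$ such that
$$c_i(g)=\Pi_i(g\psi_i),\qquad\Pi_i(\psi_i\psi_i^\top)\preceq I.$$
Draw $i$ uniformly, draw $x\sim\Pi_i$, and obtain a $b_j$-score $S$ at its arm. The variable
$$\sqrt d\,u^\top J_i\psi_i(x)\,S$$
has mean $\langle u,\vartheta\rangle$. By (I3), this is within $\tilde O(\delta)$ of $\langle u,\theta\rangle$. By (I2) and (3), its second moment is $\lesssim d\,b_j^{2-q}$.

The same pulls serve every $u$. So median-of-means estimates all these terms within $\tilde O(\delta)$, using $\lesssim h_{j+1}d\,b_j^{2-q}\delta^{-2}$ pulls.

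Both this cost and the cost of building the next instrument are
$$\lesssim(h_{j+1}/h_j)^{3/2}\,h_jd\,\gamma_{h_j}^{2-q}\,\delta^{-q}\le d^{1/K}\mathcal N\delta^{-q}.$$
Give the $K+1$ estimation steps total failure probability $0.1$, and add the estimates. This proves Proposition 4 and completes the proof of Theorem 1. ∎
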